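\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,array}
\usepackage[hmarginratio={1:1},vmarginratio={1:1},lmargin=80pt,tmargin=90pt]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Le}{\mathcal{L}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\IC}{\mathrm{IC}}

\begin{document}
\title[Blocks in category $\cO$: a short proof]{A short proof of the classification of blocks in BGG category $\cO$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coulembier proved that two blocks of BGG category $\cO$ are equivalent exactly when the corresponding parabolic quotients of Weyl groups have isomorphic Bruhat orders, and he listed the resulting equivalences. We give a shorter proof of both results. Cutting the Coxeter graph at one vertex reduces the problem to the quotients attached to leaves, for which it suffices to compare length and cardinality.
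\end{abstract}

\maketitle

\section*{Introduction}
Let $\cO$ be the category which Bernstein, Gelfand and Gelfand \cite{BGG} attach to a complex reductive Lie algebra. Each block of $\cO$ comes with an integral Weyl group $W$ and a parabolic subgroup $W_J$, which records how singular the block is. Soergel \cite{So} showed that the Coxeter pair $(W,W_J)$ determines the block, which is therefore denoted by $\cO(W,W_J)$. Different pairs can give equivalent blocks, and Coulembier determined when this happens. Our purpose is to give a simpler proof of his result, \cite[Theorem~1]{Co}.

\begin{thm}[Coulembier]\label{ThmA}
Let $W_J$ and $U_K$ be parabolic subgroups of finite Weyl groups $W$ and $U$. There is an equivalence $\cO(W,W_J)\simeq\cO(U,U_K)$ precisely when $W/W_J$ and $U/U_K$, with their Bruhat orders, are isomorphic posets.
\end{thm}

The same proof gives the explicit classification, \cite[Theorem~2]{Co}. We read $B_1$ as $A_1$.

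\begin{thm}[Coulembier]\label{ThmB}
Suppose in addition that $W$ and $U$ are irreducible, that $W_J$ and $U_K$ are proper subgroups, and that the two Coxeter pairs are not isomorphic. Then the blocks are equivalent precisely when the pairs are, in some order,
\begin{enumerate}
\item $(A_{2n-1},A_{2n-2})$ and $(B_n,B_{n-1})$, with $n\ge 2$; or
\item $(B_n,A_{n-1})$ and $(D_{n+1},A_n)$, with $n\ge 3$; or
\item $(G_2,A_1)$ and one of $(A_5,A_4)$, $(B_3,B_2)$.
\end{enumerate}
\end{thm}

Most of the work lies in recovering a Coxeter pair from its poset. In \cite{Co} one describes the elements whose lower interval is a chain and assembles them into an auxiliary graph. When no labelled edge meets $J$, this graph is shown to determine the pair. For the other pairs it is computed case by case, and accidental coincidences are then excluded by comparing lengths. Newton \cite{Ne} extended the classification to arbitrary Coxeter groups, again by an analysis of these chainlike elements.

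We need neither chainlike elements nor an auxiliary graph. Instead we cut the Coxeter graph at a vertex $b\notin J$ into arms, each of which has $b$ as a leaf. The poset detects these arms. Taking a difference of lengths and a ratio of cardinalities then gives, for each arm, two numbers in which $J$ has cancelled. Thus we never run through the subsets $J$: it is enough to tabulate two numbers for each leaf of a Coxeter graph. The repetitions in this table are exactly the cases of Theorem~\ref{ThmB}.

Several ingredients are borrowed. From \cite[Section~3]{Co} we take the black and white colouring, the idea of specifying subposets by their elements of rank at most two, and the argument of Lemma~\ref{LemExit}. The comparisons of lengths in Lemma~\ref{LemRoot} also occur there. For the `only if' part of Theorem~\ref{ThmA}, \cite{Co} proves a uniqueness theorem for quasi-hereditary structures, later generalised in \cite{MPW}. In its place we apply a device familiar from character theory: an orthonormal basis of a lattice is unique up to signs and order. The equivalences in Theorem~\ref{ThmB} are quoted in \cite{Co} from work of Stroppel and of Ehrig and Stroppel. We derive them, for reducible groups too, from \cite{BGS} and three classical coincidences of flag varieties. This use of the first two coincidences is already found in \cite{ES}, which relies on \cite[3.1]{BP}. Like the original proof, ours uses the list of finite Weyl groups.

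Section~\ref{SecPrel} states the standard results that we use. In Section~\ref{SecOrder} we recover the poset from the block, and in Section~\ref{SecPair} the Coxeter pair from the poset. Section~\ref{SecO} completes the proofs of Theorems~\ref{ThmA} and~\ref{ThmB}.

\section{Preliminaries}\label{SecPrel}

\subsection{Partial orders}
Our posets are finite and have a least element. We write $x\lhd y$ if $y$ covers $x$, and we call the covers of the least element {\bf atoms}. The {\bf length} $\Le(X)$ of a poset $X$ is the largest $k$ for which $X$ contains a chain $x_0<\dots<x_k$.

\subsection{Weyl groups}

\subsubsection{Coxeter pairs}
Let $(W,S)$ be a finite Weyl group, regarded as a Coxeter system. We identify $S$ with its Coxeter graph, which is a forest, and subsets of $S$ with full subgraphs. An edge $\{s,t\}$ is {\bf labelled} if $st$ has order at least $4$. A {\bf leaf} is a vertex with exactly one neighbour. For $M\subset S$, let $W_M$ be the subgroup generated by $M$. We omit braces around singletons.

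Given $J\subset S$, we colour the vertices in $J$ white and the others black. An isomorphism of {\bf Coxeter pairs} $(W,W_J)$ is an isomorphism of graphs which preserves labels and colours.

\subsubsection{Bruhat orders}
We identify $W/W_J$ with the set $X=W^J$ of elements which have no reduced word ending in a white letter. The following facts, from \cite[Sections~2.2, 2.4, 2.5 and~3.3]{BB}, are used without comment. All reduced words of an element are related by braid moves, and so involve the same letters. In the Bruhat order, $x\le y$ if and only if a given reduced word for $y$ contains a reduced word for $x$ as a subword. The poset $X$ is graded by word length. In particular, its atoms are the black vertices.

\subsubsection{Roots}\label{Roots}
Fix a root system for $W$, with simple roots indexed by $S$. The supports of the positive roots are exactly the non-empty connected subsets of $S$, see \cite[VI.1.6]{Bo}. Let $r(M)$ be the number of positive roots with support contained in $M$; this is the length of the longest element of $W_M$. The subposet
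$$X_M\;:=\;X\cap W_M$$
is the poset of the Coxeter pair $(W_M,W_{J\cap M})$, and therefore
\begin{equation}\label{EqSize}
\Le(X_M)=r(M)-r(J\cap M),\qquad |X_M|=|W_M|/|W_{J\cap M}|.
\end{equation}

\subsection{Category $\cO$}

\subsubsection{}\label{Soergel}
By \cite[Theorem~11]{So}, a block depends up to $\mC$-linear equivalence only on the isomorphism class of its Coxeter pair. So we may realise $\cO(W,W_J)$ for any semisimple Lie algebra with Weyl group $W$, as the block of an integral antidominant weight $\lambda$ with dot stabiliser $W_J$. For $x\in W^J$, let $\Delta(x)$ be the Verma module of highest weight $x\cdot\lambda$, let $L(x)$ be its simple quotient and let $P(x)$ be the projective cover of $L(x)$. We have $[\Delta(x):L(x)]=1$, and the theorems of Verma and BGG \cite[Sections~5.1 and~5.2]{Hu} give
\begin{equation}\label{EqBGG}
[\Delta(y):L(x)]\neq 0\quad\Longleftrightarrow\quad x\le y.
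\end{equation}
In the Grothendieck group $K_0$ of the block, BGG reciprocity \cite[Theorem~3.11]{Hu} reads
\begin{equation}\label{EqRec}
[P(x)]\;=\;\sum_{y}\,[\Delta(y):L(x)]\,[\Delta(y)].
\end{equation}

\subsubsection{}\label{Koszul}
Let $G$ be a connected complex semisimple group with Weyl group $W$. Let $B$ be a Borel subgroup and $Q\supset B$ the parabolic subgroup given by $J$. Write $\cP$ for the category of perverse sheaves of complex vector spaces on $G/Q$ which are constructible along the $B$-orbits, and $\IC$ for the direct sum of its simple objects. By \cite[Theorem~1.1.3 and Section~3.5]{BGS}, the block $\cO(W,W_J)$ is $\mC$-linearly equivalent to the category of finite dimensional right modules over $\Ext^\bullet_{\cP}(\IC,\IC)$. We use only the consequence that the block is determined by the variety $G/Q$ and its partition into $B$-orbits.

\section{Recovering Bruhat orders from blocks}\label{SecOrder}

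\subsection{Vectors of norm one}

\begin{prop}\label{PropOrder}
The category $\cO(W,W_J)$ determines the poset $W^J$ up to isomorphism.
\end{prop}
\begin{proof}
By unitriangularity, the classes $[\Delta(x)]$ form a $\mZ$-basis of $K_0$, and so do the classes $[P(x)]$. Give $K_0$ the bilinear form for which the first basis is orthonormal. By \eqref{EqRec}, the identity
$$\langle [P(x)],[V]\rangle\;=\;[V:L(x)]$$
holds for Verma modules $V$, and hence for all $V$. It describes the form in terms of the abelian category alone.

The vectors $v\in K_0$ with $\langle v,v\rangle=1$ are the $\pm[\Delta(x)]$. So the $[\Delta(x)]$ are exactly the classes of objects which have norm one. Finally, by \eqref{EqBGG}, we have $x\le y$ if and only if every simple class which occurs in $[\Delta(x)]$ also occurs in $[\Delta(y)]$.
\end{proof}

\section{Recovering Coxeter pairs from their arms}\label{SecPair}
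In this section $(W,S)$ and $(U,T)$ are finite Weyl groups, with $J\subset S$ and $K\subset T$. We put $X=W^J$ and $Y=U^K$ and fix an order isomorphism
$$\phi:X\;\stackrel{\sim}{\to}\;Y.$$
On atoms, $\phi$ is a bijection from the black vertices of $S$ to those of $T$.

\subsection{Irreducible factors}
We call a component of a graph {\bf white} if all its vertices are white.

\begin{prop}\label{PropComp}
There is a bijection $C\mapsto C'$ between the non-white components of $S$ and those of $T$ such that $\phi(X_C)=Y_{C'}$.
\end{prop}

We first record how an element can fail to lie in a subposet $X_M$.

\begin{lemma}\label{LemExit}
Let $M\subset S$ and $x\in X\setminus X_M$. Then $x\ge t$ for a black vertex $t\notin M$, or $x\ge ts$ in $W$ for a white vertex $t\notin M$ and a neighbour $s\in M$ of $t$.
\end{lemma}
\begin{proof}
Let $t$ be the last letter outside $M$ in a reduced word for $x$. If $t$ is white, it cannot be moved to the end of the word, so it fails to commute with a later letter $s$.
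\end{proof}

\begin{proof}[Proof of Proposition~\ref{PropComp}]
Let $I$ be a set of black vertices and let $I^c$ consist of the other black vertices. The elements of $X_{J\cup I}$ are those lying above no atom in $I^c$, so $\phi(X_{J\cup I})=Y_{K\cup\phi(I)}$. By \eqref{EqSize}, the integer
$$\Le(X)-\Le(X_{J\cup I})-\Le(X_{J\cup I^c})\;=\;r(S)-r(J\cup I)-r(J\cup I^c)+r(J)$$
counts the positive roots whose support meets both $I$ and $I^c$. By \ref{Roots}, it vanishes if and only if no component of $S$ meets both sets. Hence $\phi$ respects the partition of the black vertices by components. If $I$ is the set of black vertices of a component $C$, then $X_{J\cup I}=X_C$ by Lemma~\ref{LemExit}, and likewise in $Y$.
\end{proof}

\subsection{Arms}
For the rest of Section~\ref{SecPair}, assume that $S$ and $T$ are connected. An {\bf arm} of $S$ at a vertex $b$ is a subgraph $C\cup b$, where $C$ is a component of $S\setminus b$. As $S$ is a tree, each such $C$ contains exactly one neighbour of $b$. Thus $b$ is a leaf of each of its arms.

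\begin{prop}\label{PropArm}
For every black vertex $b\in S$, there is a bijection $M\mapsto M'$ between the arms of $S$ at $b$ and the arms of $T$ at $c=\phi(b)$ such that $\phi(X_M)=Y_{M'}$.
\end{prop}
\begin{proof}
Since $X_{S\setminus b}=\{x\in X\mid x\not\ge b\}$, the map $\phi$ restricts to an isomorphism $X_{S\setminus b}\to Y_{T\setminus c}$. Proposition~\ref{PropComp} gives a bijection $C\mapsto C'$ between the non-white components of $S\setminus b$ and of $T\setminus c$, with $\phi(X_C)=Y_{C'}$.

The elements of rank two in $X$ which lie above no atom other than $b$ are the products $tb$, with $t$ a white neighbour of $b$. So the formula $\phi(tb)=t'c$ defines a bijection $t\mapsto t'$ between the white neighbours of $b$ and those of $c$. For such a neighbour $t$ and a non-white component $C$ of $S\setminus b$, we claim that
\begin{equation}\label{EqTest}
t\in C\quad\Longleftrightarrow\quad x\lhd y\ \text{ and }\ tb\le y\ \text{ for some }x\in X_C\text{ and }y\in X.
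\end{equation}
If $t\in C$, take a path $t=s_k,\dots,s_0$ in $C$ with $s_0$ black, and put $x=s_k\cdots s_0$ and $y=xb$. These words have distinct letters, so they are reduced and the only possible braid moves are commutations. Each $s_i$ with $i>0$ stays to the left of $s_{i-1}$, so the last letter is always black. Hence $x,y\in X$ are as required. Conversely, given $x$ and $y$, a reduced word for $y$ contains $t$ and $b$, and deleting one letter leaves a word in $C$. The deleted letter must be $b$, so $t\in C$.

By \eqref{EqTest}, we have $t\in C$ if and only if $t'\in C'$. The remaining white neighbours of $b$ lie in the white components of $S\setminus b$, one in each, and similarly for $c$. So $C\mapsto C'$ extends to a bijection between all components, still satisfying $t\in C\Leftrightarrow t'\in C'$.

By Lemma~\ref{LemExit}, the subposet $X_{C\cup b}$ consists of the elements which lie above no black vertex outside $C\cup b$, and above no $tb$ with $t\notin C$ a white neighbour of $b$. The map $\phi$ carries this description to that of $Y_{C'\cup c}$.
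\end{proof}

\subsection{Rooted graphs}

\subsubsection{}
A {\bf rooted graph} $(M,a)$ is the graph $M$ of an irreducible finite Weyl group with a chosen vertex $a$, called its base. It carries no colouring, and we name it after the Coxeter pair $(W_M,W_{M\setminus a})$. We attach to it the numbers
$$d(M,a)=r(M)-r(M\setminus a),\qquad \chi(M,a)=|W_M|/|W_{M\setminus a}|.$$
If $M\subset S$ and $a$ is black, then $M$ and $M\setminus a$ have the same white vertices. So \eqref{EqSize} gives
$$d(M,a)=\Le(X_M)-\Le(X_{M\setminus a}),\qquad \chi(M,a)=|X_M|/|X_{M\setminus a}|,$$
where $X_{M\setminus a}=\{x\in X_M\mid x\not\ge a\}$. Consequently, whenever $M\subset S$ and $M'\subset T$ are connected, $\phi(X_M)=Y_{M'}$ and $a\in M$ is black, we have $\phi(a)\in M'$ and
\begin{equation}\label{EqInv}
d(M,a)=d(M',\phi(a)),\qquad \chi(M,a)=\chi(M',\phi(a)).
\end{equation}

\subsubsection{}
We say that two Coxeter pairs, or two rooted graphs, form an {\bf exceptional couple} if they are as in (1), (2) or (3) of Theorem~\ref{ThmB}. In such a couple both bases are leaves, the two graphs are not isomorphic, and at least one of them has a labelled edge.

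\begin{lemma}\label{LemLeaf}
Two rooted graphs which are based at leaves and have the same $(d,\chi)$ are isomorphic or form an exceptional couple.
\end{lemma}
\begin{proof}
Here are all rooted graphs based at a leaf, with $(d,\chi)$ computed from Appendix~\ref{App}. There are three families,
$$\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|l|l}
\mathrm{I}&(A_n,A_{n-1})&n\ge2&(n,\,n+1)\\
&(B_n,B_{n-1})&n\ge 2&(2n-1,\,2n)\\
&(G_2,A_1)&&(5,\,6)\\ \hline
\mathrm{II}&(B_n,A_{n-1}),\ (D_{n+1},A_n)&n\ge3&(n(n+1)/2,\,2^n)\\ \hline
\mathrm{III}&(D_n,D_{n-1})&n\ge5&(2n-2,\,2n)
\end{array}$$
and nine further cases,
$$\renewcommand{\arraystretch}{1.25}
\begin{array}{ll|ll|ll}
(F_4,B_3)&(15,\,24)&(E_7,E_6)&(27,\,56)&(E_8,E_7)&(57,\,240)\\
(E_6,D_5)&(16,\,27)&(E_7,D_6)&(33,\,126)&(E_8,D_7)&(78,\,2160)\\
(E_6,A_5)&(21,\,72)&(E_7,A_6)&(42,\,576)&(E_8,A_7)&(92,\,17280).
\end{array}$$
Family I is characterised by $\chi-d=1$, and family III by $\chi-d=2$ and $d\ge8$. Among the rest, family II is characterised by $\chi$ being a power of $2$, and the nine further values are distinct. The repetitions within the families are exactly the exceptional couples.
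\end{proof}

\begin{lemma}\label{LemRoot}
For every black vertex $b\in S$, the rooted graphs $(S,b)$ and $(T,\phi(b))$ are isomorphic or form an exceptional couple.
\end{lemma}
\begin{proof}
By Proposition~\ref{PropArm}, equation \eqref{EqInv} and Lemma~\ref{LemLeaf}, corresponding arms at $b$ and $\phi(b)$ are isomorphic as rooted graphs or form an exceptional couple. If they are always isomorphic, the isomorphisms glue. If there is just one arm, it is the whole graph and we are also done.

In the remaining case $b$ has at least two arms, and some corresponding arms form an exceptional couple. By symmetry we may assume that $S$ has a labelled edge. Then $S$ is $F_4$ or $B_n$, and there are exactly two arms. We use the equality $d(S,b)=d(T,\phi(b))$ from \eqref{EqInv}.

If $S=F_4$, its arms are $(A_2,A_1)$ and $(B_3,A_2)$. The arms of $T$ must then be $(A_2,A_1)$ and $(D_4,A_3)$. This is impossible, since $d=20$ for $(F_4,A_1\times A_2)$ and $d=13$ for $(D_5,A_1\times A_3)$.

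If $S=B_n$, both arms are in family I, say with values $u,v\ge2$ of $d$. The same then holds for $T$. A connected graph of a finite Weyl group of rank at least three has at most one labelled edge, and its label is $4$. So at most three rooted graphs have such arms. If neither arm has a label, we get $(A_{u+v-1},A_{u-1}\times A_{v-1})$, with $d=uv$. If the second arm has the label, then $v=2m+1$ and we get $(B_{u+m},A_{u-1}\times B_m)$, with
$$d\;=\;(u+m)^2-m^2-\binom u2\;=\;uv+\binom u2.$$
If the first arm has the label, then likewise $d=uv+\binom v2$. These three values are distinct, except that the last two agree when $u=v$, in which case the two rooted graphs are isomorphic. Hence $(S,b)\simeq(T,\phi(b))$.
\end{proof}

\subsection{Irreducible Weyl groups}

\begin{theorem}\label{ThmPair}
Let $W$ and $U$ be irreducible and $J\neq S$. If the posets $W^J$ and $U^K$ are isomorphic, then the Coxeter pairs $(W,W_J)$ and $(U,U_K)$ are isomorphic or form an exceptional couple.
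\end{theorem}
\begin{proof}
If there is only one black vertex, this is Lemma~\ref{LemRoot}. We assume that there are at least two, and show that the pairs are isomorphic.

{\em The graphs are isomorphic.} Suppose not. By Lemma~\ref{LemRoot}, every black vertex is then a leaf and gives an exceptional couple. By symmetry we may assume that $S$ is $B_n$ or $G_2$, with both leaves black. If $S=B_n$ with $n\ge3$, one leaf forces $T=D_{n+1}$ and the other forces $T\in\{A_{2n-1},G_2\}$, which is absurd. For the same reason $T\neq B_3$. This leaves $(S,T)=(B_2,A_3)$ or $(G_2,A_5)$, with exactly the leaves black. But then $(|X|,|Y|)$ is $(8,12)$ or $(12,30)$, a contradiction.

{\em The colourings agree.} Identify the graphs $S$ and $T$. By Lemma~\ref{LemRoot}, $\phi$ sends each black vertex into its own orbit under the automorphism group of the graph. It suffices to find a single automorphism which agrees with $\phi$ on all black vertices. This is clear if the group is trivial. It is also clear for $D_4$, where every permutation of the leaves is an automorphism. In all other cases the group is $\{1,\sigma\}$, where $\sigma$ reverses a path and fixes the rest of the graph, which (if non-empty) is attached at the midpoint of that path.

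If $\sigma$ fixes every black vertex of $S$, the identity will do. Otherwise, among the black vertices moved by $\sigma$, choose $a$ nearest to the midpoint. After composing the identification with $\sigma$ if necessary, we have $\phi(a)=a$. Suppose that $\phi(b)=\sigma(b)\neq b$ for some black $b$. As $\phi$ is injective, $b\notin\{a,\sigma(a)\}$, so $b$ is further from the midpoint than $a$. Thus one of $b,\sigma(b)$, call it $p$, lies in the arm $M_1$ at $a$ which points away from the midpoint, and $\sigma(p)$ lies in the other arm $M_2$. Proposition~\ref{PropArm} matches the arm at $a$ containing $b$ with the one containing $\phi(b)$. Hence \eqref{EqInv}, applied to the black vertex $b$, gives
$$d(M_2,\sigma(p))\;=\;d(M_1,p)\;=\;d(\sigma(M_1),\sigma(p)).$$
However, $\sigma(M_1)\subsetneq M_2$. Every root counted on the right is therefore counted on the left, while a root with support $M_2$ is counted only on the left. This contradiction shows that $\phi$ fixes all black vertices.
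\end{proof}

\section{Category $\cO$}\label{SecO}

\subsection{The exceptional equivalences}

\begin{prop}\label{PropMove}
Up to $\mC$-linear equivalence, $\cO(W,W_J)$ does not change when we delete a white component of $S$, or replace a component by one with which it forms an exceptional couple.
\end{prop}
\begin{proof}
We apply \ref{Koszul}. The variety $G/Q$ is a product over the components of $S$, and its Borel orbits are the products of the Borel orbits in the factors. A white component contributes a point, which proves the first claim. By \ref{Soergel}, we are free to choose for each component any simple group with the given Weyl group. It therefore suffices to realise both members of a couple on one variety, with the same orbits. The couple formed by $(G_2,A_1)$ and $(A_5,A_4)$ can be reached in two steps through $(B_3,B_2)$. For the others we take the following classical inclusions $H\subset G$ and flag varieties $Z$ of $G$, see \cite{De}.
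$$\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l|l}
H\subset G&Z&\text{pair for }H&\text{pair for }G\\ \hline
\mathrm{Sp}_{2n}\subset\mathrm{SL}_{2n}&\mP^{2n-1}&(B_n,B_{n-1})&(A_{2n-1},A_{2n-2})\\
\mathrm{SO}_{2n+1}\subset\mathrm{SO}_{2n+2}&\text{spinor variety}&(B_n,A_{n-1})&(D_{n+1},A_n)\\
G_2\subset\mathrm{SO}_7&\text{quadric in }\mP^6&(G_2,A_1)&(B_3,B_2)
\end{array}$$
In each row, $Z$ is also the flag variety of $H$ of the stated type. In the first, this holds because every line in a symplectic space is isotropic. In the second, $Z$ is one of the two families of maximal isotropic subspaces of $\mC^{2n+2}$, and intersection with $\mC^{2n+1}$ identifies it with the variety of maximal isotropic subspaces of $\mC^{2n+1}$. In the third, a closed $G_2$-orbit in $Z$ is not a point, as $\mC^7$ is irreducible. So it has dimension at least $5$ and equals $Z$.

Choose Borel subgroups $B_H\subset B_G$ of $H$ and $G$. Each $B_G$-orbit in $Z$ is a union of $B_H$-orbits. Both groups have the same number of orbits, namely the common value of $\chi$. Hence the orbits coincide.
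\end{proof}

\subsection{Main result}
Theorems~\ref{ThmA} and~\ref{ThmB} are both contained in the following statement.

\begin{theorem}
For finite Weyl groups $(W,S)$ and $(U,T)$ and subsets $J\subset S$ and $K\subset T$, each of the conditions below implies the others.
\begin{enumerate}
\item The categories $\cO(W,W_J)$ and $\cO(U,U_K)$ are equivalent.
\item The posets $W^J$ and $U^K$ are isomorphic.
\item There is a bijection between the non-white components of $S$ and of $T$ under which corresponding Coxeter pairs are isomorphic or form an exceptional couple.
\end{enumerate}
When they hold, the equivalence in {\rm(1)} can be chosen $\mC$-linear.
\end{theorem}
\begin{proof}
Proposition~\ref{PropOrder} gives (1)$\Rightarrow$(2). For (2)$\Rightarrow$(3), apply Theorem~\ref{ThmPair} to each isomorphism $X_C\to Y_{C'}$ of Proposition~\ref{PropComp}. If (3) holds, then \ref{Soergel} and Proposition~\ref{PropMove}, applied one component at a time, give a $\mC$-linear equivalence as in (1).
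\end{proof}

\appendix
\section{Numerical data for finite Weyl groups}\label{App}
The table gives the number $r$ of positive roots and the order of each irreducible finite Weyl group, see \cite[Plates I--IX]{Bo}.
{\small
$$\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccccccc}
&A_n&B_n&D_n&E_6&E_7&E_8&F_4&G_2\\ \hline
r&\binom{n+1}{2}&n^2&n^2-n&36&63&120&24&6\\
|W|&(n+1)!&2^n\,n!&2^{n-1}\,n!&51840&2903040&696729600&1152&12
\end{array}$$}

\end{document}
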